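\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\title{A Short Derivation of Fundamental Solutions\\ for the Tricomi Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barros-Neto and Gelfand attached four hypergeometric distributions to each point in the hyperbolic
region of the Tricomi operator, and stated that all four are fundamental solutions. We apply the
operator to them by means of one divergence formula and one identity for a cubic polynomial. The first
is a fundamental solution. The other three are not: each leaves an explicit measure on the reflected
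characteristics. These measures cancel in a suitable combination, which is a global fundamental
solution given by an elliptic integral.
\end{abstract}

\section{Introduction}\label{s1}

Consider the operator
\begin{equation}
\T=y\,\p_x^2+\p_y^2 ,
\end{equation}
whose type changes from hyperbolic to elliptic as $y$ increases through $0$. Fix $b<0$ and let $\delta$
be the unit mass at $(0,b)$. By a \emph{fundamental solution} we mean a distribution $W$ on $\R^2$ with
$\T W=\delta$. Any other pole in the lower half plane is reached by a translation in $x$.

For a pole at the origin, Barros-Neto and Gelfand \cite{bg1} found the two fundamental solutions
\begin{equation}\label{Fpm}
F_-=C\,|9x^2+4y^3|^{-1/6}\,1_{D_-},\qquad
F_+=-\frac{C}{\sqrt3}\,|9x^2+4y^3|^{-1/6}\,1_{D_+},
\end{equation}
where $D_\pm=\{\pm(9x^2+4y^3)>0\}$, $1_D$ is the indicator function of $D$, and
\[
C=2^{-1/3}F(\tfrac16,\tfrac16;1;1)=2^{-1/3}\,\Gamma(\tfrac23)/\Gamma(\tfrac56)^2 .
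\]

They took up the pole $(0,b)$ in \cite{bg2}, which we quote in its arXiv version. To describe their
construction put $a=\frac23(-b)^{3/2}$ and, for $y\le0$,
\[
t=\tfrac23(-y)^{3/2},\qquad p=t+x-a,\qquad q=t-x-a .
\]
The characteristics through the pole are $p=0$ and $q=0$. They reach the $x$-axis at $(\pm a,0)$ and
leave it again as the \emph{reflected characteristics} $r_a=\{q=-2a\}$ and $r_{-a}=\{p=-2a\}$. These
four curves cut the plane into four open regions. Three of them lie in $y<0$:
\[
D_I=\{p>0,\ q>0\},\qquad D_{III}=\{p>0,\ -2a<q<0\},
\]
and the mirror image $D_{IV}$ of $D_{III}$ in the $y$-axis. The remaining one, $D_{II}$, contains the
upper half plane.

In the region $\Lambda=\{y<0,\ |x|<t+a\}$ between $r_{-a}$ and $r_a$, let
\begin{equation}\label{U}
U=\frac{F(\frac16,\frac16;1;\zeta)}{2^{1/3}\,[\,9(t+a)^2-9x^2\,]^{1/6}},\qquad
\zeta=\frac{(t-a)^2-x^2}{(t+a)^2-x^2}<1 .
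\end{equation}
This is the function $2^{-1/3}E(x,y;0,b)$ of \cite{bg2}. It has a unique real analytic continuation to
$\R^2\setminus(r_a\cup r_{-a})$ (Proposition \ref{pr3}), which we also call $U$. The four distributions
in question are
\[
E_I=U1_{D_I},\quad E_{II}=U1_{D_{II}},\quad E_{III}=-U1_{D_{III}},\quad E_{IV}=-U1_{D_{IV}} .
\]
Theorems 3.1, 4.1 and 5.1 of \cite{bg2} assert that they are fundamental solutions. We shall prove that
\begin{equation}\label{main}
\begin{aligned}
\T E_I&=\delta, &\qquad \T E_{II}&=\delta-2\mu_+-2\mu_-,\\
\T E_{III}&=\delta-\mu_+, &\qquad \T E_{IV}&=\delta-\mu_-,
\end{aligned}
\end{equation}
where $\mu_\pm$ is the probability measure on $r_{\pm a}$ defined by
\begin{equation}\label{mu}
\langle\mu_\pm,\vp\rangle=\frac1{2\pi}\int_0^\infty
\vp\bigl(\pm a(1+\tau),\,b\tau^{2/3}\bigr)\,\frac{\tau^{-5/6}}{1+\tau}\,d\tau .
\end{equation}

Thus the theorem on $E_I$ holds exactly as stated, while \emph{the statements on the other three regions
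are false}. For $E_{III}$ this can be seen without computation. As is noted in \cite{bg2}, $E_{III}\to0$
when $b\to0$, so $\T E_{III}$ cannot tend to a Dirac mass. The correct conclusion, which follows from
(\ref{main}), is that
\[
E_I\qquad\text{and}\qquad E_+=\tfrac13\,(2E_{III}+2E_{IV}-E_{II})
\]
are fundamental solutions, carried by $D_I$ and by its complement. As $b\to0$ they converge to $F_-$ and
$F_+$.

The paper is arranged as follows. Section \ref{s2} writes $U\,\T\vp$ as a divergence. Integrating it over
a quadrant settles $D_I$ (Section \ref{s3}), and integrating it over a half strip settles $D_{III}$ and
$D_{IV}$ (Section \ref{s4}). The region $D_{II}$ is the one in which the type changes. In Section
\ref{s5} we treat it through the integral
\begin{equation}\label{G}
G(x,y)=\frac{\sqrt3}{\pi}\int_{-\infty}^{\infty}Q_+^{-1/2}\,ds,\qquad
Q=9x^2+4(s^3+y^3+b^3-3bys),
\end{equation}
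where $Q_+^{-1/2}$ means $Q^{-1/2}$ if $Q>0$ and $0$ otherwise. The surface $Q=0$ is smooth except at one
point, which lies over the pole. Consequently the chain rule alone gives $\T G=0$ away from the pole,
including on the $x$-axis, on the reflected characteristics and at the corners $(\pm a,0)$. No connection
formulas, expansions at $\zeta=\infty$ or contours around the corners are needed.

We close with a word on earlier work. The solution $E_I$ goes back to Leray \cite{le}. In \cite{bg2} it
is obtained from the adjoint equation, the transport equations of its Riemann function, and several
integrations by parts. Barros-Neto and Cardoso \cite{bc} derive it from the distribution series of
Delache and Leray \cite{dl}, and Yagdjian \cite{ya} verifies the differential equation for such kernels
directly. Our Sections \ref{s2} and \ref{s3} are still Riemann's method. They use the classical Legendre
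form of the Riemann function (see \cite{co}; it also occurs in \cite{bc}), for which the equation is
self-adjoint and the boundary values are constant.

Elementary solutions for equations of mixed type were studied by Germain and Bader \cite{gb}.
Barros-Neto and Gelfand published a correction \cite{bgc} to a statement of \cite{bg2}, and a sequel
\cite{bg3} covering poles of every type. We have not seen the full text of these three papers, so we claim
priority neither for noticing an error nor for the existence of global fundamental solutions. Integrating
out an extra variable is Hadamard's method of descent, and it is classical that
$F(\frac16,\frac56;1;\cdot)$ is a period of an elliptic curve. The polynomial $Q$ was suggested by the
known integrals for products of Airy functions (see \cite{bt}). We have not met (\ref{mu}) or (\ref{G})
elsewhere. No result of \cite{bg1,bg2} is used in the proofs.

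\section{The Special Solution in Legendre Form}\label{s2}

Let $f(\xi)=P_{-1/6}(\xi)=F(\frac16,\frac56;1;\frac{1-\xi}2)$ be the Legendre function. It is analytic
for $\xi>-1$, and
\begin{equation}\label{leg}
(\xi^2-1)f''+2\xi f'+\tfrac5{36}f=0,\qquad f(1)=1 .
\end{equation}
For $y<0$ set $\xi=(t^2+a^2-x^2)/(2at)$, so that
\begin{equation}\label{xi}
\xi-1=\frac{pq}{2at},\qquad \xi+1=\frac{(p+2a)(q+2a)}{2at}.
\end{equation}
Thus $\Lambda=\{\xi>-1\}$ and $D_{III}\cup D_{IV}=\{|\xi|<1\}$. Pfaff's formula \cite[Ch.~II]{er},
\[
F(\tfrac16,\tfrac56;1;z)=(1-z)^{-1/6}F\bigl(\tfrac16,\tfrac16;1;\tfrac z{z-1}\bigr),
\]
with $z=(1-\xi)/2$ and $36at=16(by)^{3/2}$, turns (\ref{U}) into
\begin{equation}\label{Uw}
U=\tfrac12(by)^{-1/4}\,w,\qquad w=f(\xi).
\end{equation}
By (\ref{xi}), \emph{$w=1$ on both characteristics $p=0$ and $q=0$.}

Given $\vp\in C_c^\infty(\R^2)$, we write $\psi=(y/b)^{1/4}\vp$ for $y<0$ and regard $\psi$ as a function
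of $(p,q)$. In particular $\psi(0,0)=\vp(0,b)$.

\begin{prop}\label{pr1}
In $\Lambda$ we have $\T U=0$ and
\begin{equation}\label{div}
U\,\T\vp\;dx\,dy=\bigl[(w\psi_q)_p-(w_p\psi)_q\bigr]\,dp\,dq .
\end{equation}
\end{prop}

\begin{proof}
For $y<0$ we have $\T=|y|\,(\p_t^2+\frac1{3t}\p_t-\p_x^2)$. Since $|y|^{1/4}$ is a constant multiple of
$t^{1/6}$, this says that
\begin{equation}\label{L}
\T u=|y|^{3/4}L(|y|^{1/4}u),\qquad
L=\p_t^2-\p_x^2+\frac5{36t^2}=4\p_p\p_q+\frac5{36t^2}.
\end{equation}
From $\xi_t=1/a-\xi/t$ and $\xi_x=-x/(at)$ we get
\[
\xi_t^2-\xi_x^2=(\xi^2-1)/t^2,\qquad \xi_{tt}-\xi_{xx}=2\xi/t^2 .
\]
Hence $Lw=0$ by (\ref{leg}), that is, $\T U=0$. As $dx\,dy=\frac12|y|^{-1/2}dp\,dq$, the left side of
(\ref{div}) is $\frac14wL\psi\,dp\,dq$. Finally,
\[
\tfrac14wL\psi=\tfrac14(wL\psi-\psi Lw)=w\psi_{pq}-w_{pq}\psi=(w\psi_q)_p-(w_p\psi)_q .\qedhere
\]
\end{proof}

\section{The Region $D_I$}\label{s3}

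\begin{theorem}\label{th1}
$\T E_I=\delta$.
\end{theorem}

\begin{proof}
Integrate (\ref{div}) over the quadrant $p,q\ge0$, which lies in $\Lambda$. Since $w=1$ on $p=0$ and
$w_p=0$ on $q=0$,
\[
\langle E_I,\T\vp\rangle=-\int_0^\infty\psi_q(0,q)\,dq=\vp(0,b).\qedhere
\]
\end{proof}

\begin{cor}\label{cor1}
The support of $E_I$ is $\overline{D_I}$, and $E_I\to F_-$ in $L^1_{\rm loc}(\R^2)$ as $b\to0$.
\end{cor}

\begin{proof}
In $D_I=\{t>|x|+a\}$ we have $0<\zeta<1$, so (\ref{U}) gives $0<U\le F_-$ there. As $a\to0$, the region
$D_I$ increases to $D_-=\{t>|x|\}$, and at each point of $D_-$ we have $\zeta\to1$ and $U\to F_-$. Now
apply dominated convergence.
\end{proof}

\section{The Regions $D_{III}$ and $D_{IV}$}\label{s4}

Here one more property of $f$ is needed. Differentiation and Euler's transformation
$F(\frac76,\frac{11}6;2;z)=(1-z)^{-1}F(\frac16,\frac56;2;z)$ give
\[
g(\xi):=(1+\xi)f'(\xi)=-\tfrac5{36}\,F\bigl(\tfrac16,\tfrac56;2;\tfrac{1-\xi}2\bigr).
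\]
By Gauss's summation theorem \cite[Ch.~II]{er}, $g$ is continuous on $[-1,1]$ and
\[
g(-1)=-\frac{5/36}{\Gamma(\frac76)\Gamma(\frac{11}6)}=-\frac1{2\pi}.
\]
In particular $f$ grows only logarithmically at $-1$. In $D_{III}$ we have
$(q+2a)/a\le1+\xi\le2$, so $U=O\bigl(|y|^{-1/4}(1+|\log(q+2a)|)\bigr)$ there, and $E_{III}$ is locally
integrable in $\R^2$.

\begin{theorem}\label{th2}
$\T E_{III}=\delta-\mu_+$ and $\T E_{IV}=\delta-\mu_-$.
\end{theorem}

\begin{proof}
For $-2a<c<0$, the half strip $S_c=\{p\ge0,\ c\le q\le0\}$ lies in $\Lambda$. Integrating (\ref{div})
over it gives
\begin{equation}\label{strip}
-\iint_{S_c}U\,\T\vp\,dx\,dy=\vp(0,b)-\psi(0,c)-\int_0^\infty(w_p\psi)(p,c)\,dp .
\end{equation}
Let $c\to-2a$. The left side tends to $\langle E_{III},\T\vp\rangle$. Also $\psi(0,c)\to0$, because
$\psi=(t/a)^{1/6}\vp$ and $2t=p+q+2a$. By (\ref{xi}),
\[
w_p=g(\xi)\,\p_p\log(1+\xi)=g(\xi)\Bigl(\frac1{p+2a}-\frac1{2t}\Bigr).
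\]
On $q=c$ we have $p<2t<p+2a$. Hence, uniformly in $c$, the function $w_p\psi$ is $O(p^{-5/6})$ and
vanishes for large $p$. For fixed $p>0$ we have $\xi\to-1$ and $2t\to p$. By dominated convergence, the
last integral in (\ref{strip}) tends to
\begin{equation}\label{mup}
\frac1{2\pi}\int_0^\infty\frac{2a}{p(p+2a)}\,\psi(p,-2a)\,dp=\langle\mu_+,\vp\rangle ,
\end{equation}
where the equality is the substitution $p=2a\tau$. The reflection $x\mapsto-x$ gives the formula for
$E_{IV}$.
\end{proof}

\noindent{\bf Remark.} In \cite{bg2} the measure $\mu_+$ is lost in Lemma 4.1. In the notation of that
lemma, the integrals $I^{(1)}$ and $I^{(3)}$ tend to zero because $U_0=6u_0$, and $I^{(2)}$ is treated as
analogous. But $\Psi(\frac76)=\Psi(\frac16)+6$ gives $V_0=6v_0-36u_0$. The term left over is exactly
$2^{1/3}\langle\mu_+,\vp\rangle$.

\section{The Region $D_{II}$ and Global Fundamental Solutions}\label{s5}

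Let $Q$ and $G$ be as in (\ref{G}). First we check that $G$ is locally integrable. If $s_1,s_2,s_3$ are
the complex roots of $Q(0,y,\cdot)$, scaling in $x$ gives
\[
\int_\R Q_+^{-3/4}\,dx\le M\,|Q(0,y,s)|^{-1/4}\le M\sum_j|s-s_j|^{-3/4}
\]
with an absolute constant $M$. Therefore
\begin{equation}\label{bd}
Q_+^{-1/2}\ \text{ is bounded in $L^{3/2}_{\rm loc}(\R^3)$, uniformly in $b$.}
\end{equation}
Moreover $Q_+^{-1/2}=O(|s|^{-3/2})$ as $|s|\to\infty$, uniformly for bounded $x,y,b$. So
$G\in L^1_{\rm loc}(\R^2)$.

\begin{prop}\label{pr2}
$\T G=0$ in $\R^2\setminus\{(0,b)\}$, in the sense of distributions.
\end{prop}

\begin{proof}
We have $Q_x=18x$, $Q_y=12(y^2-bs)$ and $Q_s=12(s^2-by)$. Put $K=12(b^2-ys)$. Then
\[
\T Q=42y,\qquad K_s=-12y,\qquad yQ_x^2+Q_y^2=36yQ+KQ_s ,
\]
both sides of the last identity being $324x^2y+144(y^4-2by^2s+b^2s^2)$.

The critical points of $Q$ are $(0,b,b)$ and the origin, and at the origin $Q\ne0$. So for
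$(x,y)\ne(0,b)$ we may take $Q$ as a local coordinate near each of its zeros. The chain rule therefore
applies there to $h(Q)$, where $h$ is the distribution $\lambda_+^{-1/2}$ on $\R$ \cite[\S6.1]{ho}.
Differentiating Euler's relation $2\lambda h'=-h$ gives $2\lambda h''=-3h'$. Hence
\begin{align*}
\T[h(Q)]&=(36yQ+KQ_s)\,h''(Q)+42y\,h'(Q)\\
&=KQ_s\,h''(Q)-12y\,h'(Q)=\p_s[K\,h'(Q)] .
\end{align*}
Test this against $\vp(x,y)\eta(s/R)$, where $\vp$ vanishes near the pole and $\eta\in C_c^\infty(\R)$
equals $1$ near $0$. As $R\to\infty$, the left side tends to $(\pi/\sqrt3)\langle G,\T\vp\rangle$. The
right side tends to $0$, because for large $|s|$ the distribution $Kh'(Q)$ is a function of size
$O(|s|^{-7/2})$.
\end{proof}

To identify $G$ we use the Mehler--Dirichlet formula \cite[\S3.7]{er}, which for $f=P_{-1/6}$ reads
\begin{equation}\label{md}
f(\cos\theta)=\frac1{\sqrt2\,\pi}\int_{-\theta}^{\theta}
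\frac{\cos(\alpha/3)\,d\alpha}{\sqrt{\cos\alpha-\cos\theta}},\qquad 0<\theta<\pi .
\end{equation}

\begin{prop}\label{pr3}
Let $e=e(x,y)$ be the largest real root of $Q(x,y,\cdot)$. Then
\begin{equation}\label{per}
U=\frac{\sqrt3}\pi\int_e^\infty Q^{-1/2}\,ds
\end{equation}
in $\Lambda$, and this formula extends $U$ to a positive real analytic function on
$\R^2\setminus(r_a\cup r_{-a})$. Furthermore, $G=U$ in $D_I\cup D_{II}$ and $G=2U$ in
$D_{III}\cup D_{IV}$.
\end{prop}

\begin{proof}
1. \emph{The roots.} For $y\ge0$ we have $Q_s>0$ unless $s=y=0$. So there is one real root, and it is
simple unless $(x,y)=(\pm a,0)$. For $y<0$,
\[
Q=8(by)^{3/2}(4\sigma^3-3\sigma-\xi),\qquad s=2\sqrt{by}\;\sigma .
\]
The polynomial $4\sigma^3-3\sigma$ has local maximum $1$ and local minimum $-1$. So there are three
distinct real roots if $|\xi|<1$, there is one if $|\xi|>1$, and the largest real root is simple unless
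$\xi=-1$.

Thus $e$ is a simple root, and hence real analytic, off $r_a\cup r_{-a}$. The substitution $s=e+\rho^2$
gives
\[
\int_e^\infty Q^{-1/2}ds=\int_0^\infty\bigl(\rho^4+3e\rho^2+3(e^2-by)\bigr)^{-1/2}d\rho .
\]
The quartic is positive on $[0,\infty)$, so the integral is analytic in its coefficients. Hence the
right side of (\ref{per}) is real analytic off $r_a\cup r_{-a}$. It equals $G$ in $D_I\cup D_{II}$, where
$e$ is the only real root.

2. \emph{The factor $2$.} In $D_{III}\cup D_{IV}$, the set $\{s:Q>0\}$ consists of $(e,\infty)$ and a
bounded interval $J$. Take the branch of $Q^{-1/2}$ in $\operatorname{Im}s>0$ that is positive on
$(e,\infty)$. It is negative on $J$ and imaginary on the other two intervals of the real axis. By Cauchy's
theorem its integral over $\R$ vanishes. Taking real parts, we see that $J$ and $(e,\infty)$ contribute
equally to $G$.

3. \emph{The value.} In the same regions write $\xi=\cos\theta$, and parametrize $J$ by
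$\sigma=\cos\frac{2\pi+\alpha}3$ with $|\alpha|<\theta$. Then $4\sigma^3-3\sigma=\cos\alpha$, and
\[
\frac{\sqrt3}\pi\int_JQ^{-1/2}ds=\frac{(by)^{-1/4}}{\sqrt6\,\pi}\int_{-\theta}^\theta
\frac{\sin\frac{2\pi+\alpha}3\;d\alpha}{\sqrt{\cos\alpha-\cos\theta}}=\tfrac12(by)^{-1/4}f(\xi).
\]
The last step is (\ref{md}), since the even part of the sine is $\frac{\sqrt3}2\cos\frac\alpha3$. By
(\ref{Uw}) and step 2, formula (\ref{per}) holds in $D_{III}$. By analyticity it holds in all of the
connected set $\Lambda$.
\end{proof}

\begin{theorem}\label{th3}
$\T G=-2\delta$ and $\T E_{II}=\delta-2\mu_+-2\mu_-$.
\end{theorem}

\begin{proof}
Proposition \ref{pr3} says that, almost everywhere,
\[
G=U-E_{III}-E_{IV}=E_I+E_{II}-2E_{III}-2E_{IV}.
\]
In $\Lambda$ we have $\T U=0$ and $\mu_\pm=0$, so the first expression and Theorem \ref{th2} give
$\T G=-2\delta$ there. By Proposition \ref{pr2} this equation holds in the whole plane. The second
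expression now gives
\[
\T E_{II}=-2\delta-\delta+2(\delta-\mu_+)+2(\delta-\mu_-).\qedhere
\]
\end{proof}

This completes the proof of (\ref{main}). The next result takes the place of Corollary 5.1 of \cite{bg2}.

\begin{cor}\label{cor2}
$E_+=\frac13(E_I-G)$ is a fundamental solution with support $\R^2\setminus D_I$, and $E_+\to F_+$ in
$L^1_{\rm loc}(\R^2)$ as $b\to0$.
\end{cor}

\begin{proof}
We have $\T E_+=\frac13(\delta+2\delta)=\delta$. Also $E_+=0$ in $D_I$, and $E_+=-G/3<0$ almost
everywhere outside $D_I$.

As $b\to0$, the functions $Q_+^{-1/2}$ converge almost everywhere, and hence in $L^1_{\rm loc}(\R^3)$ by
(\ref{bd}). Their decay in $s$ is uniform, so $G\to G_0$ in $L^1_{\rm loc}(\R^2)$, where $G_0$ is
(\ref{G}) with $b=0$. Therefore $E_+\to-\frac13G_01_{D_+}$. In $D_+$,
\[
G_0=\frac{\sqrt3}{2^{2/3}\pi}\,(9x^2+4y^3)^{-1/6}\int_{-1}^\infty\frac{d\sigma}{\sqrt{1+\sigma^3}} .
\]
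By the reflection and duplication formulas for $\Gamma$, the integral equals
\[
\tfrac13B(\tfrac13,\tfrac12)+\tfrac13B(\tfrac13,\tfrac16)=B(\tfrac13,\tfrac12)=2^{2/3}\pi C .
\]
Comparison with (\ref{Fpm}) gives $-\frac13G_01_{D_+}=F_+$.
\end{proof}

In \cite{bg2} the distribution $E_{II}$ is described as complex valued, whereas the real analytic
continuation of $U$ is real. One may ask whether some other branch, or an added layer on the boundary,
would restore the original statements. Our last proposition, on which nothing above depends, rules this
out.

\begin{prop}\label{pr4}
For $j=II,III,IV$, no fundamental solution has its support in $\overline{D_j}$.
\end{prop}

\begin{proof}
Suppose that $W$ is one, and put $V=W-E_j$. By symmetry we may assume $j\ne IV$. By (\ref{main}),
$\T V=0$ off $r_a\cup r_{-a}$.

1. \emph{$V$ vanishes in $D_j$.} In $\Lambda$, the distribution $V$ is supported in one quadrant of the
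$(p,q)$-plane. Each point of $D_j\cap\Lambda$ spans with the pole a closed characteristic rectangle
contained in $\Lambda$. A slightly larger rectangle has two adjacent sides near which $V=0$. By the
domain of dependence property of the hyperbolic operator $L$, it follows that $V=0$ in $D_j\cap\Lambda$.
For $j=III$ this is all of $D_j$.

For $j=II$ we use Holmgren's theorem \cite[Theorem 8.6.5]{ho}: a solution of an analytic equation that
vanishes on one side of a noncharacteristic curve vanishes near that curve. Thus $V=0$ near the origin.
Solutions are analytic in the elliptic region, so $V=0$ for $y>0$. Holmgren's theorem then gives $V=0$
near the half lines $y=0$, $|x|>a$. Uniqueness for the hyperbolic Cauchy problem finally gives $V=0$ for
$|x|>t+a$.

2. \emph{No layer on $r_a$ produces $\mu_+$.} Work near a point of $r_a$ with $y<0$, and put $n=q+2a$.
By step 1, $V$ is supported in $n=0$. So locally \cite[Theorem 2.3.5]{ho}
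\[
v:=|y|^{1/4}V=\sum_{k=0}^N v_k(p)\,\delta_0^{(k)}(n),
\]
where the $v_k$ are distributions and $\delta_0$ is the Dirac mass on $\R$. Here $\T V$ is $\mu_+$ or
$2\mu_+$. By (\ref{L}) and (\ref{mup}),
\[
4v_{pn}+\frac{5\,v}{9(p+n)^2}=\frac{\gamma\,\delta_0(n)}{p(p+2a)}
\]
with a constant $\gamma\ne0$. Comparing the coefficients of $\delta_0^{(k+1)}$ shows that $v_k'$ is a
linear combination of the terms $p^{k-i-1}v_i$ with $i>k$. All these exponents are at most $-2$. By
descending induction, every $v_k$ is a polynomial in $1/p$. The coefficient of $\delta_0$ on the left is
then also a polynomial in $1/p$, while the one on the right is not.
\end{proof}

\end{document}
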